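\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\alg}{\text{\textsc{alg}}}
\newcommand{\opt}{\text{\textsc{opt}}}
\newcommand{\Repair}{\text{\textsc{Repair}}}
\newcommand{\Malg}{M_{\mathrm{alg}}}
\newcommand{\Mopt}{M_{\mathrm{opt}}}
\newcommand{\weight}{\mathrm{weight}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\symdif}{\mathbin{\Delta}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

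\title{Tight Bounds on the Stability of Minimum-Weight\\ Perfect Matching on the Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a set of $2n$ points on the real line that undergoes insertions and deletions of pairs of points. An algorithm that maintains a perfect matching on $P$ is $k$-stable if no update makes it change more than $k$ edges. De~Berg, Schmidt-Kraepelin, and \c{S}tef (ESA 2026) gave an $O(\sqrt n)$-stable $2$-approximation of the minimum-weight perfect matching, and showed that a bounded approximation ratio requires stability $\Omega(\log n)$.

We determine the trade-off between stability and approximation ratio. First, for every integer $d\geq1$ we give a deterministic $O(d\,n^{1/d})$-stable $d$-approximation algorithm. Second, for $d\leq\log n$ and fixed $\eps>0$ we prove that ratio $d+1-\eps$ requires stability $\Omega(d\,n^{1/d})$, even in the amortized sense and without deletions. The hidden constants do not depend on~$d$. Hence the optimal stability for any fixed ratio $\alpha\geq 1$ is $\Theta(n^{1/\lfloor\alpha\rfloor})$, and the optimal ratio for logarithmic stability is $\Theta(\log n)$. This proves both conjectures of De~Berg et al.\ in a stronger form.
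\end{abstract}

\section{Introduction}

\paragraph{Background.}
A minimum-weight perfect matching of points on a line is easy to describe: match the first point to the second, the third to the fourth, and so on. It is also fragile, since one new point at each end changes every edge. If the point set evolves and rematching is costly, one has to settle for an approximation. The question is how its quality depends on the number of changes allowed per update, which is known as the \emph{recourse} or the \emph{stability}.

Much of the literature treats the bipartite problem in which the servers are given in advance and the clients arrive online. On the line, Gupta, Krishnaswamy, and Sandeep~\cite{GKS} and Megow and N\"olke~\cite{MN} obtained a constant ratio with $O(\log n)$ amortized recourse, and Harada~\cite{Har} recently lowered the recourse to $O(\sqrt{\log n})$. For bipartite matching in fixed dimension with arrivals and departures on both sides, Goranci et al.~\cite{Gor} achieve expected ratio $O(1/\eps)$ with update time $O(n^{\eps}/\eps)$.

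In the non-bipartite problem, Matuschke, Schmidt-Kraepelin, and Verschae~\cite{MSV} obtained constant ratios for a model with two stages. Bhore, Filtser, and T\'oth~\cite{BFT} considered arbitrary sequences of insertions. In doubling metrics of spread $\sigma$, their randomized algorithm has ratio and recourse $O(\log\sigma)$. They also proved that recourse $r$ forces ratio $\Omega(\log n/(r\log r))$ on the line.

The work closest to ours is by De~Berg, Schmidt-Kraepelin, and \c{S}tef~\cite{BSS}, who study the fully dynamic problem on the line. They give an $O(\sqrt n)$-stable $2$-approximation, and they prove that a ratio below~$2$ needs linear stability and that any bounded ratio needs stability $\Omega(\log n)$. They ask what can be achieved with stability between $\log n$ and $\sqrt n$, and make two conjectures: that ratio~$2$ requires stability $\Omega(\sqrt n)$, and that for every integer constant $d>1$ there is a deterministic $O(n^{1/d})$-stable $(2d-1)$-approximation.

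\paragraph{Our results.}
We use the model of~\cite{BSS}. Starting from $P(0)=\emptyset$, each update inserts or deletes two points, and the points present at any time are distinct. After $t$ updates the algorithm holds a perfect matching $\Malg(t)$ on $P(t)$. Its weight is $\alg(t)$, and the minimum weight is $\opt(t)$. The algorithm is an \emph{$\alpha$-approximation} if $\alg(t)\leq\alpha\cdot\opt(t)$ always holds. It is \emph{$f(n)$-stable} if $|\Malg(t)\symdif\Malg(t+1)|\leq f(n)$ always holds, where $2n$ is the larger of $|P(t)|$ and $|P(t+1)|$.

In Section~\ref{sec:alg} we give a deterministic $O(d\,n^{1/d})$-stable $d$-approximation for every integer $d\geq1$. Its worst-case update time is $O(d\,n^{1/d})$ as well. The case $d=2$ recovers the main theorem of~\cite{BSS}, and the general case proves the second conjecture with ratio $d$ in place of $2d-1$. The same algorithm gives an $O(\log n)$-stable $O(\log n)$-approximation, so the $\Omega(\log n)$ lower bound of~\cite{BSS} is tight.

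In Section~\ref{sec:lb} we prove that these bounds cannot be improved. For $d\leq\log n$, ratio $d+1-\eps$ requires amortized stability $\Omega(\eps^{C}d\,n^{1/d})$ for an absolute constant $C$, even if there are only insertions and they are known in advance. Thus the optimal stability is a step function of the ratio. For instance, it is $\Theta(\sqrt n)$ for every fixed ratio in $[2,3)$, which proves the first conjecture, and it drops to $\Theta(n^{1/3})$ at ratio~$3$. It also follows that stability $k$ forces ratio $\Omega(\log n/\log k)$, which improves the lower bound of~\cite{BFT} by a factor~$k$.

Several ingredients come from earlier work. Passing unmatched points up a tree is a familiar device~\cite{BFT,Gor}. Our choice of these points generalizes the splitters of~\cite{BSS}, and we reuse the averaging argument by which the splitters are found. What is new is an invariant that loses only an additive~$1$ in the ratio per level of the tree. The lower bound inserts points in bit-reversal order, as in~\cite{BSS}, though at different coordinates. This order, and the idea of accounting for many time scales separately, are known from lower bounds for partial sums~\cite{FS,PD}.

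\paragraph{Notation and terminology.}
A \emph{matching} is always perfect, logarithms are binary, and $x_+:=\max(x,0)$. The total length of a finite union $A$ of intervals is $\|A\|$. For a finite set $Q\subset\Reals$, let
\[
\odd(Q):=\{x\in\Reals: |Q\cap(-\infty,x]|\text{ is odd}\}
\qquad\text{and}\qquad
\even(Q):=\Reals\setminus\odd(Q).
\]
If $|Q|$ is even, $\Mopt(Q)$ denotes the matching that pairs up the points of $Q$ from left to right. Counting the points to the left of $x$ gives the following well-known fact.

\begin{observation}\label{obs:parity}
In any matching on $Q$, a point $x\notin Q$ lies on an odd number of edges if and only if $x\in\odd(Q)$. Hence $\Mopt(Q)$ is optimal, and its weight is $\|\odd(Q)\|$.
\end{observation}

\section{An $O(d\,n^{1/d})$-stable $d$-approximation algorithm}\label{sec:alg}

We store $P$ in a balanced tree. Each node receives a few unmatched points from every child, hands at most four of them to its parent, and matches the others optimally. A node makes this choice by looking only at its own subtree, so an update affects only the nodes along a few root-to-leaf paths. We first state the invariant and show that it bounds the approximation ratio by the height of the tree. We then prove that every node can satisfy the invariant, and finally we show how to maintain the tree.

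\subsection{The structure}

\paragraph{The tree.}
Let $\T$ be an ordered rooted tree whose leaves are the points of $P$ from left to right. All leaves have the same depth, and every internal node has at least two children. For a node $v$, let $P_v$ be the set of points in its subtree, $I_v$ the smallest closed interval containing $P_v$, and $h(v)$ its height. Leaves have height~$0$.

\paragraph{Exposed points.}
Every node $v$ has a set $E_v\subseteq P_v$ of \emph{exposed points}. A leaf exposes its only point. An internal node $v$ receives the union $Q_v$ of the sets $E_u$ of its children~$u$. It chooses $E_v\subseteq Q_v$ such that $|Q_v\setminus E_v|$ is even, and it \emph{owns} the edges of
\[
M_v:=\Mopt(Q_v\setminus E_v).
\]
By induction, $|E_v|\equiv|Q_v|\equiv|P_v|\pmod 2$, and the edges owned in the subtree of $v$ form a matching on $P_v\setminus E_v$. Let $W_v$ be their total weight. The root exposes no points. The union of all sets $M_v$ is therefore a matching on $P$, and this is our matching $\Malg$.

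Within $I_v$, the optimal matching on $P$ covers either $\odd(P_v)$ or $\even(P_v)$, depending on the number of points to the left of $I_v$. The invariant prepares for both possibilities.

\begin{definition}\label{def:good}
A node $v$ is \emph{good} if $|E_v|\leq4$ and
\begin{align}
W_v+\|\odd(E_v)\cap I_v\|&\leq(h(v)+1)\cdot\|\odd(P_v)\cap I_v\|,\tag{G.1}\label{G1}\\
W_v+\|\even(E_v)\cap I_v\|&\leq(h(v)+1)\cdot\|\even(P_v)\cap I_v\|.\tag{G.2}\label{G2}
\end{align}
\end{definition}

\begin{quote}
\textbf{Exposure invariant.} Every node other than the root is good.
\end{quote}
Leaves are good, because all terms vanish. The next lemma adds up the guarantees of the children of a node.

\begin{lemma}\label{lem:children}
Let $v$ be a node of height $h\geq1$ whose children are good, and let $W$ be the sum of $W_u$ over its children $u$. Then
\[
W+\|\odd(Q_v)\cap I_v\|\leq h\,\|\odd(P_v)\cap I_v\|
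\quad\text{and}\quad
W+\|\even(Q_v)\cap I_v\|\leq h\,\|\even(P_v)\cap I_v\|.
\]
\end{lemma}
\begin{proof}
Consider a child $u$. The numbers of points of $Q_v$ and of $P_v$ to the left of $I_u$ have the same parity. If it is even, then inside $I_u$ the sets $\odd(Q_v)$ and $\odd(P_v)$ coincide with $\odd(E_u)$ and $\odd(P_u)$. If it is odd, they coincide with $\even(E_u)$ and $\even(P_u)$. So \eqref{G1} or \eqref{G2} gives
\[
W_u+\|\odd(Q_v)\cap I_u\|\leq h\,\|\odd(P_v)\cap I_u\|.
\]
Between the intervals of consecutive children, $\odd(Q_v)$ and $\odd(P_v)$ coincide. Summing over the children and these gaps, and using $h\geq1$, proves the first inequality. The second is symmetric.
\end{proof}

\begin{lemma}\label{lem:ratio}
If $\T$ has height $h$ and the exposure invariant holds, then $\Malg$ is an $h$-approximation.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:children} to the root $v$. By Observation~\ref{obs:parity}, the left-hand side of the first inequality is $W+\weight(M_v)=\weight(\Malg)$, and the right-hand side is $h\cdot\weight(\Mopt(P))$.
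\end{proof}

\subsection{Finding a good set of exposed points}

We want a set $E\subseteq Q_v$ of at most four points such that $\odd(E)$ resembles $\odd(Q_v)$. There are two kinds of error, and the following lemma trades one for the other. Its proof adapts the construction of splitters in~\cite[Section~2.2]{BSS}.

\begin{lemma}\label{lem:four}
Let $Q$ be a finite subset of an interval $I$ of positive length, let $Y:=\|\odd(Q)\cap I\|$ and $Z:=\|\even(Q)\cap I\|$, and let $\phi\in[0,1]$. There is a set $E\subseteq Q$ with $|E|\leq4$ and $|E|\equiv|Q|\pmod2$ such that
\[
\|\odd(E)\setminus\odd(Q)\|\leq\phi Z
\qquad\text{and}\qquad
\|\odd(Q)\setminus\odd(E)\|\leq(1-\phi)Y.
\]
Given $Q$ in sorted order, $E$ can be found in $O(|Q|+1)$ time.
\end{lemma}
\begin{proof}
Glue the ends of $I$ to form a circle, and rotate an arc of length $\phi(Y+Z)$ around it. The length of its intersection with $\odd(Q)$ varies continuously and has average $\phi Y$. So some arc $\Lambda$ attains this value, which means that
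\[
\|\Lambda\setminus\odd(Q)\|=\phi Z
\qquad\text{and}\qquad
\|(\odd(Q)\cap I)\setminus\Lambda\|=(1-\phi)Y.
\]
The intersection length is piecewise linear with $O(|Q|+1)$ pieces, so one sweep finds $\Lambda$.

Let $q_1<\dots<q_m$ be the points of $Q$. If $m=0$, take $E=\emptyset$. Otherwise we define bits $\lambda_0,\dots,\lambda_m$, starting with $\lambda_0:=0$ and $\lambda_m:=m\bmod2$. For $1\leq i<m$, let $\lambda_i:=i\bmod 2$ if the indicator function of $\Lambda$ takes this value somewhere in the gap $(q_i,q_{i+1})$. If it does not, let $\lambda_i$ be the opposite bit, which is then the value of the indicator on the whole gap. Put
\[
E:=\{q_i:1\leq i\leq m,\ \lambda_{i-1}\neq\lambda_i\}.
\]
The bits $\lambda_1,\dots,\lambda_{m-1}$ are values of the indicator of an arc, read from left to right, so they change at most twice. Hence $|E|\leq4$. Moreover, $|E|\equiv\lambda_m\equiv m\pmod 2$, and $\odd(E)$ agrees with $\odd(Q)$ outside $[q_1,q_m]$.

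The $i$-th gap lies in $\odd(E)$ exactly when $\lambda_i=1$, and in $\odd(Q)$ exactly when $i$ is odd. So a gap in $\odd(E)\setminus\odd(Q)$ is contained in $\Lambda$, and a gap in $\odd(Q)\setminus\odd(E)$ is disjoint from $\Lambda$. The two bounds follow.
\end{proof}

It remains to show that some $\phi$ makes both errors small enough.

\begin{lemma}\label{lem:good}
If all children of an internal node $v$ are good, then $E_v$ can be chosen such that $v$ is good.
\end{lemma}
\begin{proof}
Let $h$ and $W$ be as in Lemma~\ref{lem:children}, and put
\[
A:=\|\odd(P_v)\cap I_v\|,\quad B:=\|\even(P_v)\cap I_v\|,\quad
Y:=\|\odd(Q_v)\cap I_v\|,\quad Z:=\|\even(Q_v)\cap I_v\|.
\]
Thus $A+B=Y+Z$. Define the \emph{budgets}
\[
R_1:=(h+1)A-W-Y\qquad\text{and}\qquad R_2:=(h+1)B-W-Z.
\]
Lemma~\ref{lem:children} says that $R_1\geq A$ and $R_2\geq B$. We claim that
\begin{equation}\label{eq:budget}
R_1Y+R_2Z\geq2YZ.
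\end{equation}
By symmetry, assume $Y\geq Z$. We distinguish two cases.

\smallskip\noindent\emph{Case I: $A\geq B$.} Then $A\geq(Y+Z)/2\geq Z$, and so
\[
R_1Y+R_2Z\geq AY+(Y+Z-A)Z=2YZ+(A-Z)(Y-Z)\geq2YZ.
\]

\noindent\emph{Case II: $A<B$.} Since $W\leq hA-Y$, we have $R_2\geq B+h(B-A)+Y-Z\geq2Y-A$. Hence
\[
R_1Y+R_2Z\geq AY+(2Y-A)Z=2YZ+A(Y-Z)\geq2YZ.
\]
This proves \eqref{eq:budget}. Now let $\phi:=1$ if $R_1\geq2Z$, and $\phi:=R_1/(2Z)$ otherwise. In both cases
\[
2\phi Z\leq R_1\qquad\text{and}\qquad2(1-\phi)Y\leq R_2,
\]
where the second inequality follows from \eqref{eq:budget} if $\phi<1$.

Let $E_v$ be the set given by Lemma~\ref{lem:four} for $Q_v$, $I_v$ and $\phi$. Write $\delta_1:=\|\odd(E_v)\setminus\odd(Q_v)\|$ and $\delta_2:=\|\odd(Q_v)\setminus\odd(E_v)\|$, so that $2\delta_1\leq R_1$ and $2\delta_2\leq R_2$. Since $\odd(Q_v\setminus E_v)=\odd(Q_v)\symdif\odd(E_v)$, Observation~\ref{obs:parity} gives $W_v=W+\delta_1+\delta_2$. Also,
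\[
\|\odd(E_v)\cap I_v\|=Y+\delta_1-\delta_2
\qquad\text{and}\qquad
\|\even(E_v)\cap I_v\|=Z-\delta_1+\delta_2.
\]
The left-hand side of \eqref{G1} is therefore $W+Y+2\delta_1\leq(h+1)A$, and that of \eqref{G2} is $W+Z+2\delta_2\leq(h+1)B$.
\end{proof}

With every node $v$ we store $I_v$, the parity of $|P_v|$, the numbers $\|\odd(P_v)\cap I_v\|$ and $W_v$, and the sets $E_v$ and $M_v$. The proofs above show that this \emph{record} can be computed from the records of the children in time linear in their number. (We count arithmetic operations on reals at unit cost.)

\subsection{Maintaining the structure}

We maintain $\T$ as a variant of a B-tree~\cite{HM}. The only complication is that the desired degree depends on $|P|$. We handle this by regularly rebuilding the oldest nodes.

Fix a non-decreasing function $\beta:[1,\infty)\to[2,\infty)$ such that $\beta(x)/x$ is non-increasing, and let $\beta(0):=\beta(1)$. We assume it can be evaluated in constant time. Below, $N$ is the current number of leaves and $\beta$ is short for $\beta(N)$. When $N\leq1$, the tree consists of a root of height~$1$ with $N$ children.

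\paragraph{Repairing a path.}
To \emph{regroup} a sequence of at least $2\beta$ nodes, we cut it into groups of $\lceil2\beta\rceil$ consecutive nodes, add the remainder to the last group, and create a new parent for each group. Since $2\lceil2\beta\rceil\leq6\beta$, each new parent has between $2\beta$ and $6\beta$ children. For an internal node $u$, the procedure $\Repair(u)$ works as follows.
\begin{enumerate}
\item While $u$ is not the root, let $w$ be its parent and $u'$ an adjacent sibling. Regroup the children of $u$ and $u'$, replace $u$ and $u'$ by the new nodes, and set $u:=w$.
\item Now $u$ is the root. If it has a single child and that child is internal, make the child the root. If it has more than $6\beta$ children, regroup them and put a new root above the new nodes. Otherwise, create a new root with the same children. In all cases, destroy~$u$.
\end{enumerate}

\paragraph{The update algorithm.}
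We handle the two points of an update one after the other, in two \emph{steps}. A step first removes the leaf of the point, or inserts a leaf for it as a sibling of a neighboring leaf (as a child of the root if there is none). It calls $\Repair$ on the node that lost or gained the leaf. Then, eight times, it calls $\Repair$ on the currently oldest internal node. To find that node, we keep the internal nodes in a list ordered by creation time.

After both steps we compute, bottom-up, the records of the new nodes in the tree, using Lemma~\ref{lem:good} for all but the root.

\paragraph{Correctness proof.}
We first show that the degrees stay close to $\beta$.

\begin{lemma}\label{lem:tree}
The procedure $\Repair$ is well defined, and each call creates and destroys $O(1)$ nodes per level. After every call, each node has at most $8\beta$ children, each internal node other than the root has at least $\frac32\beta$ children, and the root has at least two children if $N\geq2$.
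\end{lemma}
\begin{proof}
We use induction over the calls, and also prove that every node is created with at most $6\beta$ children. A node whose list of children changes is destroyed by the current call or, if it gained or lost a leaf, by the call that follows. So all other nodes have the degree they were created with.

Consider a node $v$ that was created when there were $N'\geq4$ leaves. At the end of that step there were fewer than $N'$ internal nodes. If $v$ survives $j$ further steps, then each of the $8j$ calls on the oldest node destroyed one of these nodes, so $8j<N'$. During the next step we thus have
\[
|N-N'|\leq j+1\leq\max(1,2j)\leq N'/4.
\]
Our assumptions on $\beta(\cdot)$ now give $\frac34\beta\leq\beta(N')\leq\frac43\beta$. Hence, for as long as $v$ exists, the degree it was created with is at most $8\beta$, and it is at least $\frac32\beta$ unless $v$ is the root. A node created when $N'<4$ is a root with at most three children.

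Now consider a call. We claim that when a node becomes $u$, it has lost at most one child and gained at most eight. This is clear for the first node. Suppose it holds for a node $u$ other than the root. Its parent has at least two children, so $u'$ exists. The number of nodes to be regrouped is at least $3\beta-1\geq2\beta$ and at most $16\beta+8$. So $u$ and $u'$ are replaced by at least one and at most $8+4/\beta\leq10$ nodes, which proves the claim for the parent.

Finally, the root has at most $8\beta+8$ children when it is reached. If they are regrouped, the new root has between two and six children. If a single child becomes the root, that child was just created by regrouping and has between $2\beta$ and $6\beta$ children. Otherwise the new root has at most $6\beta$ children, and at least two if $N\geq 2$.
\end{proof}

\begin{theorem}\label{thm:general}
Let $H(N):=\lceil\log_{\beta(N)}N\rceil$. The algorithm above maintains an $H(2n)$-approximation whenever $|P|=2n\geq2$. It is $O(\beta(2n)\cdot H(2n))$-stable, and the same bound holds for its worst-case update time.
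\end{theorem}
\begin{proof}
Whenever $\Repair$ destroys a node, it also destroys all ancestors of that node. Hence an old node that survives an update has the same subtree as before. It is not the root, since the root is always new. Its record is still valid and it is still good, because Definition~\ref{def:good} refers only to its subtree. The new nodes other than the root are good by Lemma~\ref{lem:good}, so the exposure invariant is maintained.

If the tree has height $h$ and $N\geq2$ leaves, then $N\geq2\beta^{h-1}$ by Lemma~\ref{lem:tree}. Hence $h\leq H(N)$, and Lemma~\ref{lem:ratio} gives the approximation ratio.

Let $2n$ be the larger of the sizes of $P$ before and after an update. The update makes $18$ calls, each of which changes the height by at most one. So it creates and destroys $O(H(2n))$ nodes, each with $O(\beta(2n))$ children. Only edges owned by these nodes can change, and a node owns at most two edges per child. This proves the stability bound. The searches for the two points, the calls, and the new records take $O(\beta(2n))$ time per level.
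\end{proof}

Taking $\beta(x):=\max(2,x^{1/d})$ gives $H(N)\leq d$, and taking $\beta(x):=2$ gives $H(N)=\lceil\log N\rceil$. We obtain the main result of this section.

\begin{theorem}\label{thm:upper}
For every integer $d\geq1$, fully dynamic minimum-weight perfect matching in $\Reals^1$ admits a deterministic $O(d\,n^{1/d})$-stable $d$-approximation, where the hidden constant is absolute. It also admits a deterministic $O(\log n)$-stable $(\lceil\log n\rceil+1)$-approximation. In both cases the stability bound also holds for the worst-case update time.
\end{theorem}

\section{A lower bound on the stability}\label{sec:lb}

We now show that Theorem~\ref{thm:upper} is optimal, even if the ratio may be almost $d+1$.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,C>0$ with the following property. Let $n$ and $d$ be integers with $1\leq d\leq\log n$, and let $0<\eps\leq1$. There is a sequence of at most $n$ insertions of point pairs on which every $(d+1-\eps)$-approximation algorithm changes, on average, at least $c\,\eps^{C}d\,n^{1/d}$ edges per insertion.
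\end{theorem}

Rounding $n$ down to a power of two costs at most a factor~$2$, so assume $n=2^L$. For values of $d$ very close to $L$ we rely on the following known bound.

\begin{theorem}[{\cite[Section 3]{BSS}}]\label{thm:known}
For every $\alpha\geq1$ and every power of two $n\geq2$, there is a sequence of $n$ insertions of point pairs in $\Reals^1$ on which every $\alpha$-approximation algorithm changes at least $n\log n$ edges in total.
\end{theorem}

The plan for the remaining values is as follows. In our instance the optimal matching covers about half of the line. We view an edge together with its lifetime as a rectangle, and show that at each of roughly $L$ scales, the rectangles that are active at that scale must cover about half of the line as well. If the algorithm makes few changes, most of the area comes from large rectangles, and a large rectangle is active at only a few consecutive scales. We can then find $d+1$ groups of scales that are served by essentially different rectangles.

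\paragraph{The construction.}
Let $[n]:=\{0,\dots,n-1\}$. For $t\in[n]$, let $\rev(t)$ be the number obtained by reversing the $L$-bit binary representation of $t$. Update number $t+1$ inserts the points $\rev(t)$ and $n+t/n$. The second point serves only to keep $|P|$ even. Define an $n\times n$ matrix $X$, with rows $t\in[n]$ and columns $z\in[n]$, by
\[
X(t,z):=(-1)^{|\{t'\leq t\,:\,\rev(t')\leq z\}|}.
\]
Thus $X(t,z)=-1$ exactly when the segment $(z,z+1)$ lies in $\odd(P(t+1))$.

\paragraph{Rectangle interpretation.}
A \emph{rectangle} $R$ is the product of a range of consecutive rows and a range of consecutive columns. Its \emph{area} $|R|$ is its number of entries. Let $\chi_R$ be the matrix that is $-1$ on $R$ and $+1$ elsewhere.

Fix an algorithm, and let $kn$ be the total number of changes it makes. Consider an edge $e$ and a maximal range of rows $t$ for which $e\in\Malg(t+1)$. These rows, together with the columns $z$ such that $(z,z+1)\subset e$, form a rectangle. Let $\R$ be the family of all non-empty rectangles obtained in this way, and let $Dn^2$ be the sum of their areas. By construction and Observation~\ref{obs:parity},
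\begin{equation}\label{eq:rect}
X=\prod_{R\in\R}\chi_R,\qquad|\R|\leq kn,\qquad Dn^2\leq\sum_{t=1}^{n}\alg(t).
\end{equation}
All products of matrices are taken entrywise.

A \emph{dyadic range} is a subset of $[n]$ of the form $\{j2^a,\dots,(j+1)2^a-1\}$. Two dyadic ranges are nested or disjoint. A \emph{dyadic rectangle of type $(a,b)$} is the product of a dyadic range of $2^b$ rows and a dyadic range of $2^a$ columns. Our first lemma says that on a dyadic rectangle of area much larger than $n$, the matrix $X$ hardly correlates with any matrix of rank one. Let $\theta:=(7/8)^{1/8}$, and note that $2^{-1/2}<\theta<1$. We write $\EE$ for the average over the indicated variables.

\begin{lemma}\label{lem:mixing}
Let $T\times K$ be a dyadic rectangle of type $(a,b)$, and suppose that $m:=a+b-L\geq0$. For all $f:T\to\Reals$ and $g:K\to\Reals$,
\[
\bigl|\EE_{t\in T,\,z\in K}\,X(t,z)f(t)g(z)\bigr|\leq2\theta^m\,(\EE_t f(t)^2)^{1/2}\,(\EE_z g(z)^2)^{1/2}.
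\]
\end{lemma}
\begin{proof}
Assume that $\EE_t f(t)^2=\EE_z g(z)^2=1$, and let $\rho(t,t'):=\EE_{z\in K}X(t,z)X(t',z)$. We apply the Cauchy--Schwarz inequality twice, in the standard way (see for example~\cite{BNS}). The square of the left-hand side is at most
\[
\EE_z\bigl(\EE_tX(t,z)f(t)\bigr)^2=\EE_{t,t'}f(t)f(t')\rho(t,t')\leq\bigl(\EE_{t,t'}\rho(t,t')^2\bigr)^{1/2}\leq\bigl(\EE_{t,t'}|\rho(t,t')|\bigr)^{1/2}.
\]
Since $(7/8)^{\lfloor m/2\rfloor/4}\leq\theta^{m-1}\leq2\theta^m$, it suffices to prove that
\begin{equation}\label{eq:rho}
\EE_{t,t'\in T}|\rho(t,t')|\leq(7/8)^{\lfloor m/2\rfloor}.
\end{equation}

Let $K'$ be a dyadic range of $2^\ell\geq2$ columns. The numbers $t$ with $\rev(t)\in K'$ form a residue class modulo $2^{L-\ell}$. In order of insertion, the points in $K'$ come in pairs: a point in the left half of $K'$ is followed by its translate by $2^{\ell-1}$. Let $\nu_{K'}(t)$ be the number of $t''\leq t$ with $\rev(t'')\in K'$. We say that $K'$ \emph{cancels} $(t,t')$ if $\nu_{K'}(t)$ and $\nu_{K'}(t')$ are congruent to $0$ and $2$ modulo~$4$, in either order.

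Suppose this is the case. Then the points of $K'$ that are counted in exactly one of the rows $t,t'$ form an odd number of complete pairs. For $z$ in the left half of $K'$, each pair has exactly one point in $(z,z+2^{\ell-1}]$. So $X(t,\cdot)X(t',\cdot)$ has opposite signs at $z$ and $z+2^{\ell-1}$, and its sum over $K'$ is zero. The maximal dyadic subranges of $K$ that cancel $(t,t')$ are disjoint. Therefore $|\rho(t,t')|$ is at most the fraction of columns $z\in K$ that lie in no such subrange.

Now fix $z\in K$, and let $t,t'\in T$ be independent and uniformly random. For $0\leq i<\lfloor m/2\rfloor$, let $K_i\subseteq K$ be the dyadic range of $2^{a-2i}$ columns that contains $z$, and put $\pi_i:=2^{L-a+2i}$. The residue class belonging to $K_i$ is that of $\rev(z)$ modulo $\pi_i$, so
\[
\nu_{K_i}(t)=\left\lfloor\frac{t-\rev(z)}{\pi_i}\right\rfloor+\left\lfloor\frac{\rev(z)}{\pi_i}\right\rfloor+1.
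\]
We have $L-a+2i+1<b$. Hence, modulo~$4$, the first term is the two-bit number in positions $L-a+2i$ and $L-a+2i+1$ of $(t-\rev(z))\bmod2^b$. This residue is uniformly distributed, and different values of $i$ use different positions. So the numbers $\nu_{K_i}(t)\bmod4$ and $\nu_{K_i}(t')\bmod4$ are all independent and uniform. Each $K_i$ thus cancels $(t,t')$ with probability $1/8$, independently of the others. Averaging over $z$ proves \eqref{eq:rho}.
\end{proof}

A first consequence is that the optimal matching covers little more than half of the line.

\begin{lemma}\label{lem:opt}
If the algorithm is an $\alpha$-approximation, then $D\leq\alpha\,(\frac12+2\theta^L)$.
\end{lemma}
\begin{proof}
All points lie in $[0,n+1)$, so $\opt(t+1)\leq|\{z:X(t,z)=-1\}|+1$. By Lemma~\ref{lem:mixing}, the mean of $X$ is at least $-2\theta^L$. Hence $\sum_{t=1}^n\opt(t)\leq n^2(\frac12+\theta^L+\frac1n)$. The lemma follows from \eqref{eq:rect} and $1/n\leq\theta^L$.
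\end{proof}

\paragraph{Scales.}
Partition both sides of every $R\in\R$ into maximal dyadic ranges. On each side, at most two ranges of each size occur. This cuts $R$ into dyadic rectangles, which we call \emph{pieces}. Counted with multiplicity, the pieces have total area $Dn^2$, and $X$ is the product of their matrices~$\chi$.

Fix an integer $r$ with $0\leq r\leq L$, to be chosen later. A \emph{scale} is an integer $a$ with $r\leq a\leq L$. A piece is \emph{active} at scale $a$ if it has fewer than $2^a$ columns and fewer than $2^{L+r-a}$ rows. Let $D_a n^2$ be the total area of the pieces that are active at scale $a$. Finally, let
\[
\Gamma:=\sum_{j\geq0}(j+1)\theta^j=(1-\theta)^{-2}.
\]
The next lemma shows that $D_a$ is essentially at least $\frac12$. Its error term does not grow with the number of scales, and this is what makes our bound tight when $d$ is not constant.

\begin{lemma}\label{lem:cover}
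For every set $S$ of scales, $\sum_{a\in S}D_a\geq\frac12|S|-4\Gamma\theta^r(D+1)$.
\end{lemma}
\begin{proof}
For $0\leq a,b\leq L+1$, let $X_{a,b}$ be the product of $\chi_R$ over the pieces $R$ with fewer than $2^a$ columns and fewer than $2^b$ rows. Let $\mu(a,b)$ be the mean of its entries. An entry of $X_{a,L+r-a}$ can be $-1$ only if it lies in a piece that is active at scale $a$. So $D_a\geq\frac12(1-\mu(a,L+r-a))$, and it suffices to prove
\begin{equation}\label{eq:bias}
\sum_{a=r}^{L}|\mu(a,L+r-a)|\leq(8D+6)\,\Gamma\theta^r.
\end{equation}

Consider a dyadic rectangle $B$ of type $(\min(a,L),\min(b,L))$. If a piece $R$ has at least $2^a$ columns, then on $B$ the matrix $\chi_R$ depends only on the row. If it has at least $2^b$ rows, then on $B$ it depends only on the column. Hence there are $\pm1$-valued functions $f$ and $g$ such that
\begin{equation}\label{eq:factor}
X_{a,b}(t,z)=X(t,z)f(t)g(z)\qquad\text{for all }(t,z)\in B.
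\end{equation}
The dyadic rectangles of any one type tile the matrix. So Lemma~\ref{lem:mixing} gives, for $a,b\leq L$,
\begin{equation}\label{eq:boundary}
|\mu(a,L+1)|\leq2\theta^a,\qquad|\mu(L+1,b)|\leq2\theta^b,\qquad|\mu(L+1,L+1)|\leq2\theta^L.
\end{equation}

Next, for $a,b\leq L$ with $m:=a+b-L\geq0$, define
\[
\partial(a,b):=\mu(a,b)-\mu(a+1,b)-\mu(a,b+1)+\mu(a+1,b+1).
\]
Let $w_an^2$ be the total area of the pieces with exactly $2^a$ columns, and $w'_bn^2$ that of the pieces with exactly $2^b$ rows. Thus $\sum_aw_a=\sum_bw'_b=D$. We claim that
\begin{equation}\label{eq:diff}
|\partial(a,b)|\leq4\theta^m(w_a+w'_b).
\end{equation}
To see this, let $F$, $G$ and $U$ be the products of $\chi_R$ over the pieces of the following types: $(a,b')$ with $b'<b$ for $F$; $(a',b)$ with $a'<a$ for $G$; and $(a,b)$ for $U$. Then $\partial(a,b)$ is the mean of
\[
X_{a,b}\cdot(1-F-G+FGU).
\]
On a dyadic rectangle $B$ of type $(a,b)$, the matrix $F$ depends only on the row, $G$ depends only on the column, and $U$ is constant. Let $\delta_F,\delta_G,\delta_U$ be the fractions of $B$ on which they equal $-1$. We bound the absolute value of the mean over $B$ using \eqref{eq:factor} and Lemma~\ref{lem:mixing}.
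\begin{itemize}
\item If $U=1$ on $B$, the second factor is $(1-F)(1-G)$. This gives the bound $2\theta^m\cdot2\sqrt{\delta_F}\cdot2\sqrt{\delta_G}\leq4\theta^m(\delta_F+\delta_G)$.
\item If $U=-1$ on $B$, then $\delta_U=1$. Treating the four terms separately gives the bound $8\theta^m$.
\end{itemize}
In both cases the bound is at most $4\theta^m(\delta_F+\delta_G+2\delta_U)$. Averaged over all $B$, the sum $\delta_F+\delta_U$ is at most $w_a$, and $\delta_G+\delta_U$ is at most $w'_b$. This proves \eqref{eq:diff}.

For a scale $a$ and $b:=L+r-a$, telescoping gives
\[
\mu(a,b)=\sum_{a'=a}^{L}\sum_{b'=b}^{L}\partial(a',b')+\mu(a,L+1)+\mu(L+1,b)-\mu(L+1,L+1).
\]
We take absolute values and sum over all scales. A term $\partial(a',b')$ with $a'+b'=L+m$ occurs only if $m\geq r$, and then for $m-r+1$ scales. For fixed $m$, the sum of $w_{a'}+w'_{b'}$ over these pairs is at most $2D$. By \eqref{eq:boundary} and \eqref{eq:diff}, the total is at most
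\[
8D\sum_{m\geq r}(m-r+1)\theta^m+4\sum_{m\geq r}\theta^m+2(L-r+1)\theta^L\leq(8D+6)\,\Gamma\theta^r.
\]
This proves \eqref{eq:bias}.
\end{proof}

Conversely, if there are few rectangles, then a typical piece is active at few scales.

\begin{lemma}\label{lem:few}
Let $s,J\geq0$ be integers, and let $S$ be a set of scales that contains at most $J$ of any $s$ consecutive integers. Then $\sum_{a\in S}D_a\leq JD+98\,\theta^rD+2^{2r-s}k$.
\end{lemma}
\begin{proof}
Let $R'$ be a piece of type $(a',b')$ cut from $R\in\R$. It is active at $a$ only if $a'<a<L+r-b'$. These are at most $(r+\log(n/|R'|))_+$ consecutive integers. So $R'$ is active at no more than $J+x(R')$ scales of $S$, where
\[
x(R'):=\Bigl(r-s+\log\frac n{|R'|}\Bigr)_+
\leq\Bigl(\log\frac{2^{-r}|R|}{|R'|}\Bigr)_++\Bigl(\log\frac{2^{2r-s}n}{|R|}\Bigr)_+
\leq2\theta^r\sqrt{\frac{|R|}{|R'|}}+\frac{2^{2r-s}n}{|R|}.
\]
The last step uses $\log y\leq2\sqrt y$ and $\log y\leq y$, as well as $2^{-1/2}<\theta$.

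For a side of $R$ of size $\ell$, the square roots of the sizes of its dyadic ranges sum to at most $2\sqrt\ell/(1-2^{-1/2})<7\sqrt\ell$. Summing over the pieces $R'$ of $R$, we get $\sum\sqrt{|R'|}\leq49\sqrt{|R|}$, and hence
\[
\sum_{R'}|R'|\,(J+x(R'))\leq J|R|+98\,\theta^r|R|+2^{2r-s}n.
\]
The lemma follows by summing over the at most $kn$ rectangles in $\R$ and dividing by $n^2$.
\end{proof}

Let $C_0:=4\Gamma+98$. For $S$, $s$ and $J$ as in Lemma~\ref{lem:few}, the last two lemmas combine to
\begin{equation}\label{eq:key}
2^{2r-s}k\geq\tfrac12|S|-JD-C_0\theta^r(D+1).
\end{equation}
It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $r$ be the smallest non-negative integer with $C_0\theta^r\leq\eps/16$. Then $2^r\leq2(16C_0/\eps)^{1/\log(1/\theta)}$, so it suffices to prove that
\begin{equation}\label{eq:goal}
k\geq\eps\,2^{-3r-6}\,d\,n^{1/d}.
\end{equation}
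Put $L':=L-r$. If $L'\leq d$, then $n^{1/d}\leq2^{r+1}$. In this case we use the sequence of Theorem~\ref{thm:known} instead of ours. It forces an average of $L\geq d$ changes, which implies \eqref{eq:goal}.

Now assume $L'\geq d+1$. Then $2(d+1)\theta^L\leq2(d+1)\theta^{d}\theta^r\leq2\Gamma\theta^r\leq\eps/16$. By Lemma~\ref{lem:opt},
\[
D\leq\frac{d+1}2-\frac\eps4,
\]
and in particular $D+1\leq2d$. So \eqref{eq:key} yields
\begin{equation}\label{eq:final}
2^{2r-s}k\geq\frac{|S|-J(d+1)}2+\frac{\eps J}4-\frac{\eps d}8.
\end{equation}

\noindent\emph{Case I: $L'\geq d(d+1)$.} Take $J:=d$ and $s:=\lfloor L'/d\rfloor-1\geq d$, and let
\[
S:=\{r+is+j:0\leq i\leq d,\ 0\leq j<d\}.
\]
This is a set of $J(d+1)$ scales, since $ds+d\leq L'$. It meets $J$ residue classes modulo $s$, so Lemma~\ref{lem:few} applies. The right-hand side of \eqref{eq:final} equals $\eps d/8$.

\smallskip\noindent\emph{Case II: $d+1\leq L'<d(d+1)$.} Take $J:=s:=\lfloor L'/(d+1)\rfloor-1\geq0$, and let $S$ consist of all $L'+1$ scales. Then $|S|-J(d+1)\geq d+1$, so the right-hand side of \eqref{eq:final} is at least $\eps d/8$. Note that $L'/(d+1)>L'/d-1$ in this case.

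\smallskip
In both cases $s\geq L'/d-3\geq L/d-r-3$ and $k\geq2^{s-2r}\eps d/8$. This proves \eqref{eq:goal}.
\end{proof}

\paragraph{\rm\emph{Remark.}}
The sequence of insertions is fixed in advance, and \eqref{eq:key} is linear in $k$ and $D$. By taking expectations, we see that for $d+1\leq L-r$ the bound also holds for the expected number of changes of a randomized algorithm with $\EE[\alg(t)]\leq(d+1-\eps)\,\opt(t)$ for all $t$. So randomization does not help for any fixed ratio.

\medskip
We can now state the trade-off. Ratio and stability are taken to be non-decreasing in $n$.

\begin{corollary}\label{cor:tradeoff}
For dynamic minimum-weight perfect matching in $\Reals^1$, with or without deletions, the following hold.
\begin{enumerate}
\item[(i)] For every fixed real $\alpha\geq1$, the optimal stability of an $\alpha$-approximation is $\Theta(n^{1/\lfloor\alpha\rfloor})$.
\item[(ii)] For every integer $d$ with $1\leq d\leq\log n$, the optimal stability of a $d$-approximation on sets of at most $2n$ points is $\Theta(d\,n^{1/d})$, with absolute constants.
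\item[(iii)] The optimal ratio of an $O(\log n)$-stable algorithm is $\Theta(\log n)$. Moreover, stability $k\geq2$ forces ratio $\Omega(\log n/\log k)$.
\end{enumerate}
\end{corollary}
\begin{proof}
All upper bounds follow from Theorem~\ref{thm:upper}. For the lower bound in (i), apply Theorem~\ref{thm:lower} with $d=\lfloor\alpha\rfloor$ and $\eps=d+1-\alpha$. For (ii), apply it with $\eps=1$. For (iii), let $\alpha$ be the ratio and $k$ the stability, and let $d:=\lceil\alpha\rceil\leq2\alpha$. We may assume $u:=(\log n)/d\geq1$, as otherwise $\alpha\geq\frac12\log n$. Then $k\geq c\,d\,2^u=c\,(2^u/u)\log n$. Hence $u=O(\log k)$, and $u=O(1)$ if $k=O(\log n)$.
\end{proof}

\section{Concluding remarks}

We determined, up to a constant factor, the stability needed to maintain an approximate minimum-weight perfect matching on the line. The bounds are tight for every fixed ratio, and uniformly for all integer ratios up to $\log n$, beyond which the optimal stability remains $\Theta(\log n)$.

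For a ratio $d+1-\eps$ with $\eps$ tending to zero, our upper and lower bounds differ by a factor polynomial in $1/\eps$, so the precise shape of each step in the trade-off is open. Our results also do not extend as they stand to the fully dynamic bipartite problem, where the number of optimal edges over a point is no longer determined by a parity. It would be interesting to find the optimal trade-off for that problem, and for non-bipartite matching in the plane.

\end{document}
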